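# THE NUMBER OF MINIMUM DISTANCE DIAGRAMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A minimum distance diagram of a multi-loop network selects one shortest route to each node, in such a way that parts of selected routes are again selected. Networks with two loops have at most two such diagrams. Sabariego and Santos showed that with three loops their number is unbounded. We determine the order of growth for every number $r$ of loops. For networks with at most $N$ nodes, the maximum is $\Theta(\sqrt N)$ if $r=3$, and it is $\exp\Theta(N^{1-1/\lfloor r/2\rfloor})$ if $r\ge 4$. Only polynomially many diagrams come from term orders. The estimate for $r\geq 4$ also holds for the largest Euler characteristic of an abelian $G$-Hilbert scheme.

## 1. Introduction

In how many ways can one route consistently along shortest paths in a circulant network? The *multi-loop network* $C_n(a_1,\ldots,a_r)$ has node set $\mathbf Z/n$ and arcs $j\to j+a_i$. Its *steps* $a_1,\ldots,a_r$ are distinct non-zero residues which generate $\mathbf Z/n$. The order of the steps in a route does not affect its endpoint. We therefore record a route starting at $0$ as a monomial $x^u=x_1^{u_1}\cdots x_r^{u_r}$, of *length* $|u|=u_1+\cdots+u_r$. Two monomials are *equivalent*, written $x^u\equiv x^v$, if $u-v$ lies in the lattice
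$$L=\{\,w\in\mathbf Z^r : w_1a_1+\cdots+w_ra_r=0 \text{ in } \mathbf Z/n\,\}.$$
A monomial is *shortest* if no equivalent monomial has smaller length. Divisors of shortest monomials are shortest.

A *diagram* is a set of monomials which is closed under taking divisors and contains exactly one member of each of the $n$ equivalence classes. It is a *minimum distance diagram*, or *MDD*, if all its members are shortest. For $r=2$ these are the L-shapes of Wong and Coppersmith [10]. Diagrams in higher dimensions were studied as lattice tiles in [3], and by means of monomial ideals in [4] and [8].

The standard way to obtain an MDD is to fix a term order which refines length, and to take the least monomial of each class. We call such an MDD *coherent*. For a coherent MDD there is a vector $\omega\in\mathbf R^r$ such that each member has smaller $\omega$-weight than the other shortest monomials in its class.

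Let $\mu_r(N)$ be the largest number of MDDs of a network with $r$ steps and at most $N$ nodes.

**Theorem 1.1.** (see Sabariego and Santos [8]) *We have $\mu_2(N)\le 2$, whereas $\mu_3(N)$ is unbounded.*

The second statement is the main result of [8], where it is proved by counting coherent diagrams. It leaves open how fast $\mu_r$ grows, and in particular whether it is bounded by a polynomial. We answer this for all $r$.

**Theorem 1.2.** *Fix $r\ge3$ and let $N\to\infty$.*

(a) *If $r=3$ then $\mu_r(N)=\Theta(\sqrt N)$.*

(b) *If $r\ge4$ then $\log\mu_r(N)=\Theta\bigl(N^{1-1/\lfloor r/2\rfloor}\bigr)$.*

In Section 2 we construct networks with very many incoherent MDDs, which gives the lower bound in (b). In Section 3 we show that a diagram is determined by its monomials in at most half of the variables. This gives the matching upper bound, and a corollary on $G$-Hilbert schemes. Triple-loop networks require a closer analysis, which occupies Section 4. Section 5 lists some remaining questions.

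## 2. Networks with many incoherent diagrams

There are never many coherent MDDs. Shortest monomials have length less than $n$. Hence a coherent MDD is determined by the position of a generic $\omega$ relative to fewer than $(2n)^r$ linear hyperplanes, and there are at most $(2n)^{r^2}$ coherent MDDs. Incoherent ones appear already with three loops.

**Example 2.1.** *(An incoherent MDD for $C_{14}(1,9,11)$)* The following table assigns a monomial to each node:
$$\begin{array}{cccccccccccccc}
0&1&2&3&4&5&6&7&8&9&10&11&12&13\\
1&x&x^2&x^3&y^2&z^3&yz&xyz&z^2&y&xy&z&xz&y^3
\end{array}$$
This is a diagram. All steps are odd, so the node determines the parity of the length, and it follows that all entries are shortest. We have $x^3\equiv yz^2$, $y^3\equiv x^2z$ and $z^3\equiv xy^2$. The three left sides have the same product as the three right sides, so no weight vector prefers all three left sides. Certificates of this kind were used for $\mathcal A$-graded algebras in [9]. The group and its weights come from the example of a reducible $G$-Hilbert scheme in [2]. □

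From four loops on, the incoherent MDDs can be the overwhelming majority.

**Theorem 2.2.** *Let $r\ge4$, $s=\lfloor r/2\rfloor$, $k\ge2$ and $K=2(s+2)k+1$. There is a network with $r$ steps and fewer than $K^s$ nodes which has at least $2^{(k/s)^{s-1}}$ MDDs.*

*Proof:* Put $n=2k(1+K+\cdots+K^{s-1})<K^s$, and define $\pi:\mathbf Z^s\to\mathbf Z/n$ by $\pi(e_i)=K^{i-1}$. The vector $v=(2k,\ldots,2k)$ lies in the kernel. We claim that
$$\pi(w)=0\ \text{ and }\ \|w\|_\infty\le(s+2)k\quad\Longrightarrow\quad w\in\mathbf Zv. \tag{2.1}$$
Indeed, $\sum w_iK^{i-1}=mn$ for an integer $m$ with $|m|\le(s+2)/2$. The vector $c=w-mv$ satisfies $\sum c_iK^{i-1}=0$ and $\|c\|_\infty<K$. Reducing modulo $K$ repeatedly shows that $c=0$.

As steps we take the images of $e_1,\ldots,e_s$ and of $-e_1,\ldots,-e_s$, with variables $x_1,\ldots,x_s$ and $y_1,\ldots,y_s$. If $r$ is odd we add the image of $e_1-e_2$, with variable $z$. These steps generate $\mathbf Z/n$, and they are distinct and non-zero by (2.1). Consider the set
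$$X=\{\,p\in\mathbf Z^s:\ 0<p_i<2k \text{ for all } i,\quad p_1+\cdots+p_s=sk\,\}.$$
Any choice of integers $p_1,\ldots,p_{s-1}$ between $k$ and $k+k/s$ extends to a point of $X$. Hence $|X|\ge(k/s)^{s-1}$. For $p\in X$ the monomials $x^p$ and $y^{v-p}$ are equivalent, and both have length $sk$. They have three further properties.

(i) *They are the only monomials of length at most $sk$ in their class.* Take such a monomial, and let $q\in\mathbf Z^s$ be the sum of its step vectors. Then $\|q\|_\infty\le sk$, so (2.1) gives $q=p-mv$ for some integer $m$. The coordinate sum of $q$ is $(1-2m)sk$. Each $x_i$ contributes $1$ to this sum, each $y_i$ contributes $-1$, and $z$ contributes $0$. Hence either $m=0$ and the monomial is $x^p$, or $m=1$ and it is $y^{v-p}$.

(ii) *Their proper divisors lie in every MDD.* Let $f$ be a proper divisor of $x^p$. If $f'\ne f$ were another shortest monomial in the class of $f$, then $f'x^p/f$ would contradict (i). So $f$ is the only shortest monomial in its class. The same argument applies to $y^{v-p}$.

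(iii) *None of their proper multiples is shortest.* This follows from
$$x^px_i\equiv y^{v-p-e_i},\qquad x^py_i\equiv x^{p-e_i},\qquad x^pz\equiv x^{p+e_1-e_2},$$
and from the analogous relations for $y^{v-p}$.

By (i), distinct points of $X$ give distinct classes. Start with any MDD, and in each of these classes replace the representative by an arbitrary one of $x^p$ and $y^{v-p}$. By (ii) and (iii) the resulting set is closed under taking divisors. We obtain $2^{|X|}$ distinct MDDs. □

Choosing $k$ as large as possible subject to $K^s\le N$ proves the lower bound in Theorem 1.2 (b).

## 3. Reduction to half of the variables

In this section diagrams need not consist of shortest monomials, and $\mathbf Z/n$ may be replaced by any abelian group of order $n$. We begin with a standard fact (compare [3] and [9, Lemma 2.2]).

**Lemma 3.1.** *Let $D$ be a diagram, and let $f\notin D$ be a monomial all of whose proper divisors lie in $D$. Then $f$ shares no variable with its representative $g\in D$.*

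*Proof:* If $x_i$ divided both, then $f/x_i$ and $g/x_i$ would be distinct equivalent members of $D$. □

**Proposition 3.2.** *A diagram is determined by those of its members which involve at most $s=\lfloor r/2\rfloor$ variables.*

*Proof:* Suppose that two diagrams $D\ne D'$ have the same such members. Choose $f\in D'\setminus D$ minimal with respect to divisibility, and let $g$ be its representative in $D$. Then $g\in D\setminus D'$. So each of $f$ and $g$ involves at least $s+1$ variables. All proper divisors of $f$ lie in $D$, and Lemma 3.1 yields $2s+2\le r$, which is false. □

Let $P_s(n)$ be the number of order ideals in $\mathbf N^s$ with at most $n$ elements. The next estimate is known [1]. We include a short proof.

**Lemma 3.3.** *For each $s\ge2$ there is a constant $c_s$ such that $\log P_s(n)\le c_sn^{1-1/s}$ for all $n\ge0$.*

*Proof:* For $s=2$ this follows from the Hardy–Ramanujan estimate for the partition function [5]. Let $s\ge3$, $n\geq 1$ and $k=\lceil n^{1/s}\rceil$. In an order ideal with at most $n$ elements, every element has a coordinate less than $k$. The ideal is thus determined by its slices $u_i=j$, for $1\le i\le s$ and $0\le j<k$.

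For fixed $i$ the slices are order ideals in $\mathbf N^{s-1}$ whose sizes $n_0,\ldots,n_{k-1}$ add up to at most $n\le k^s$. There are at most $(n+1)^k$ lists of sizes. With $\theta=(s-2)/(s-1)$, concavity gives $\sum_jn_j^\theta\le k(n/k)^\theta\le k^{s-1}$. By induction,
$$\log P_s(n)\le s\bigl(k\log(n+1)+c_{s-1}k^{s-1}\bigr)=O(n^{1-1/s}).\qquad\square$$

By Proposition 3.2 the number of diagrams is at most $P_s(n)^{\binom rs}$. With Lemma 3.3, this completes the proof of Theorem 1.2 (b).

The result has a geometric reading. Let $G\subset GL_r(\mathbf C)$ be a finite diagonal group. The *$G$-Hilbert scheme* parametrizes all $G$-invariant ideals of $\mathbf C[x_1,\ldots,x_r]$ whose quotient is the regular representation (see [2], [7]). Its torus-fixed points are the monomial ideals of this kind. Their complements are exactly the diagrams for the character group of $G$. The topological Euler characteristic equals the number of fixed points, so we obtain the following.

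**Corollary 3.4.** *Fix $r\ge4$. The largest Euler characteristic of the $G$-Hilbert scheme of a diagonal group $G\subset GL_r(\mathbf C)$ of order at most $N$ is $\exp\Theta(N^{1-1/\lfloor r/2\rfloor})$. The lower bound is attained by cyclic groups, and for even $r$ by cyclic subgroups of $SL_r(\mathbf C)$.*

## 4. Triple-loop networks

In this section $r=3$ and the variables are $x,y,z$. The lower bound in Theorem 1.2 (a) needs only coherent diagrams.

**Proposition 4.1.** *For $Q\ge3$ there is a triple-loop network with $Q(Q+1)$ nodes and at least $\lfloor Q/2\rfloor$ MDDs.*

*Proof:* In the cyclic group $\mathbf Z/Q\times\mathbf Z/(Q+1)$ take the steps $(1,1)$, $(-1,1)$ and $(0,1)$. The class of a monomial determines its length modulo $Q+1$, so all monomials of length at most $Q$ are shortest.

Let $Q/2\le m<Q$. The other shortest monomials equivalent to $x^m$ are the $x^ay^bz^c$ of length $m$ with $b-a=Q-m$. Fix an irrational $\theta\in(0,1)$. Order monomials by length, then by the weight $(1-\theta,\theta,0)$, then lexicographically. The least competitor of $x^m$ is $y^{Q-m}z^{2m-Q}$. Hence $x^m$ lies in the resulting MDD if and only if $m<\theta Q$. Varying $\theta$ gives the claim. □

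For the upper bound we fix a network with $n$ nodes. Given an MDD $D$, let $x^A$, $y^B$ and $z^C$ be the least powers of the variables outside $D$. By Proposition 3.2, *the triple $(A,B,C)$ determines $D$.*

A *tie* is a non-zero vector of $L$ with coordinate sum zero. Let $d_x$ be the least first coordinate of a tie whose other two coordinates are $\le0$. It exists because $(n,-n,0)$ is a tie. Define $d_y$ and $d_z$ in the same way. We shall use the following two facts constantly.

(T1) If two coordinates of a tie are both $\ge0$ or both $\le0$, then the third has absolute value at least the corresponding number $d_x$, $d_y$ or $d_z$.

(T2) No tie $t$ satisfies all of $|t_x|<d_x$, $|t_y|<d_y$ and $|t_z|<d_z$.

We say that $x$ is *tight* in $D$ if $x^A$ is a shortest monomial. In that case Lemma 3.1 shows that its representative has the form $y^bz^c$. So $(A,-b,-c)$ is a tie, and $A\ge d_x$. If $x$ is not tight, then $x^A$ is the least power of $x$ which is not shortest, and this does not depend on $D$. We say that $x$ is *long* in $D$ if $x^{d_x}\in D$, and *free* if it is both tight and long. The same words apply to $y$ and $z$. Note that only two values of $A$ are possible when $x$ is not free.

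**Lemma 4.2.** *Each of $A,B,C$ takes at most $2\sqrt{2n}+1$ values as $D$ ranges over all MDDs.*

*Proof:* Let $\ell$ be the order of $a_2-a_3$ in $\mathbf Z/n$. Since $y^\ell\equiv z^\ell$, every MDD omits one of these two monomials. Let $D_1,\ldots,D_q$ be MDDs which omit $z^\ell$ and in which $x$ is tight, with exponents $A_1<\cdots<A_q$. By symmetry it suffices to prove $q\le\sqrt{2n}$.

Let $g_i\in D_i$ be the representative of $x^{A_i}$. It is a monomial in $y,z$ of length $A_i$. For $i<j$ we have $x^{A_i}\in D_j$, so $g_i\notin D_j$, and $g_i$ does not divide $g_j$. Thus the $g_i$ form an antichain, and together they have at least $q(q+1)/2$ divisors. These divisors are shortest and have $z$-exponent less than $\ell$. If two of them are equivalent, then they have equal length, so their $z$-exponents agree modulo $\ell$, and they coincide. Hence $q(q+1)/2\le n$. □

It follows that only $O(\sqrt n)$ MDDs have at most one free variable. The remaining MDDs are of a special kind.

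**Lemma 4.3.** *If two variables are free in $D$, then all three are long.*

*Proof:* Suppose that $x$ and $z$ are free and that $y$ is not long. We have ties
$$p=(A,-b,-c),\qquad q=(-a,-b',C),\qquad t=(d_x,-e,-f),$$
where $y^bz^c$ and $x^ay^{b'}$ lie in $D$, and $e,f\ge0$. Here $a<A$, $c<C$, $d_x<A$ and $b,b'<d_y$.

Since $x^{d_x}\in D$, we have $y^ez^f\notin D$. So $e>b$ or $f>c$. Consider the tie $p-t=(A-d_x,\,e-b,\,f-c)$. If $f>c$, then (T1) gives $b-e\ge d_y$, which is false. Hence $e>b$, and then $f<c$. This tie shows that $x^{A-d_x}y^{e-b}$ is equivalent to $z^{c-f}\in D$. So it lies outside $D$, and it cannot divide $x^ay^{b'}$. In other words, one of the first two coordinates of
$$p-t+q=(A-d_x-a,\ \ e-b-b',\ \ C-c+f)$$
is positive. The third coordinate is positive too. But the first coordinate exceeds $-d_x$ and the second exceeds $-d_y$. This contradicts (T1). □

Call an MDD *long* if all three variables are long in it. Example 2.1 is long. From now on we assume that our network has a long MDD. Choose ties
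$$p_x=(d_x,-\beta_1,-\gamma_2),\qquad p_y=(-\alpha_2,d_y,-\gamma_1),\qquad p_z=(-\alpha_1,-\beta_2,d_z),$$
with all $\alpha_i,\beta_i,\gamma_i\ge0$. No long MDD contains any of the monomials
$$y^{\beta_1}z^{\gamma_2},\qquad x^{\alpha_2}z^{\gamma_1},\qquad x^{\alpha_1}y^{\beta_2}. \tag{4.1}$$
The three ties have the shape found by Herzog [6] for the relations of a numerical semigroup with three generators.

**Lemma 4.4.** *The numbers $\alpha_i,\beta_i,\gamma_i$ are positive, and $d_x=\alpha_1+\alpha_2$, $d_y=\beta_1+\beta_2$, $d_z=\gamma_1+\gamma_2$.*

*Proof:* Suppose $\alpha_1=0$. Then $y^{d_z}\equiv z^{d_z}$. A long MDD contains $z^{d_z}$ and $y^{d_y}$, so $d_z>d_y$. Applying (T1) to $p_y+p_z=(-\alpha_2,\,d_y-d_z,\,d_z-\gamma_1)$ gives $\gamma_1=0$. The same argument now gives $d_y>d_x$ and $\beta_1=0$, and after that $d_x>d_z$. This is absurd. By symmetry all six numbers are positive.

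If $\gamma_2\ge d_z$, then $p_x+p_z=(d_x-\alpha_1,\,-\beta_1-\beta_2,\,d_z-\gamma_2)$ violates (T1). By symmetry we get $\alpha_i<d_x$, $\beta_i<d_y$ and $\gamma_i<d_z$. So the first two coordinates of $p_x+p_y$ are positive, and (T1) gives $\gamma_1+\gamma_2\ge d_z$. By symmetry all coordinates of $p_x+p_y+p_z$ are $\le0$. Their sum is zero, so they all vanish. □

Lemma 4.4 provides two triples of equivalent monomials:
$$x^{d_x}z^{\gamma_1}\equiv y^{\beta_1}z^{d_z}\equiv x^{\alpha_1}y^{d_y}\qquad\text{and}\qquad x^{d_x}y^{\beta_2}\equiv y^{d_y}z^{\gamma_2}\equiv x^{\alpha_2}z^{d_z}. \tag{4.2}$$
Fix a long MDD $D_0$. Let $m,m'\in\mathbf N^3$ be the exponent vectors of the representatives in $D_0$ of these two classes.

**Lemma 4.5.** *We have $m<(\alpha_1,\beta_1,\gamma_1)$ and $m'<(\alpha_2,\beta_2,\gamma_2)$, strictly in each coordinate. Moreover $|m|<d_x+\gamma_1$ and $|m'|<d_y+\gamma_2$.*

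*Proof:* Each monomial in (4.2) is a multiple of one in (4.1), so none lies in $D_0$. If $m_z\ge\gamma_1$, then $m-(0,0,\gamma_1)$ is the exponent vector of a member of $D_0$ equivalent to $x^{d_x}\in D_0$. This forces $m=(d_x,0,\gamma_1)$, which we have just excluded. The other five coordinates are treated alike.

The vector $(d_x,0,\gamma_1)-m\in L$ has coordinate sum $\ge0$, because $D_0$ is an MDD. Its first and third coordinates are positive, and its second exceeds $-d_y$. By (T1) it is not a tie, so its coordinate sum is positive. The same reasoning applies to $(0,d_y,\gamma_2)-m'$. □

**Proposition 4.6.** *Let $\kappa=20^3$. As $D$ ranges over the long MDDs, two of the three exponents $A,B,C$ take at most $2\kappa+1$ values each.*

*Proof:* We may assume that the variables were named so that $d_z\le d:=\min(d_x,d_y)$. Then $d_x=\beta_1+\gamma_2<2d_y$, and likewise $d_y<2d_x$. So $d_x,d_y,d_z$ are all less than $2d$.

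*Step 1. Shortest monomials have length less than $10d$.* By Lemma 4.5 the vector $u=(d_x,0,\gamma_1)-m\in L$ has coordinate sum strictly between $0$ and $4d$. Let $v\in\mathbf N^3$ with $|v|\ge10d$. The coordinate sum $S$ of $v-u$ satisfies $6d<S<|v|$. The ties $p_x$ and $p_z$ span the real plane of coordinate sum zero, and their maximum norms are less than $2d$. By adding an integer combination of them, we can move $v-u$ to within distance $2d$ of $(S/3,S/3,S/3)$ in the maximum norm. The resulting vector is non-negative, so $v$ is not the exponent vector of a shortest monomial.

*Step 2. The ties of maximum norm less than $10d$ lie in at most $\kappa$ cosets of $\mathbf Zp_z$.* Cut $[-10d,10d)^3$ into $\kappa$ half-open cubes of side $d$. It suffices to show that every tie $t$ with $\|t\|_\infty<d$ is a multiple of $p_z$. By (T1) we have, up to sign, $t=(-a,-b,c)$ with $a,b\ge0$ and $c\ge d_z$. Consider
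$$t-p_z=(\alpha_1-a,\ \beta_2-b,\ c-d_z).$$
Its first two coordinates exceed $-d$, and its third is $\geq 0$. By (T1), neither of the first two can be positive. So $t-p_z$ is zero, or it is a tie of the same form with smaller $c$. The claim follows by induction on $c$.

By Step 1, this applies to the tie attached to any tight variable of any MDD.

*Step 3. The exponent $C$ takes at most $\kappa+1$ values.* If $z$ is tight in a long MDD, then its tie $(-a,-b,C)$ has $a,b\ge0$. By (4.1) it also has $a<\alpha_1$ or $b<\beta_2$. A coset of $\mathbf Zp_z$ contains at most one such vector.

*Step 4. One of $A$ and $B$ takes at most $2\kappa+1$ values.* Suppose not. Then there are three long MDDs in which $x$ is tight, whose ties $(A,-b,-c)$ are distinct and lie in one coset of $\mathbf Zp_z$. Subtracting $p_z$ raises $A$ by $\alpha_1$, lowers $b$ by $\beta_2$, and raises $c$ by $d_z$. Hence the middle one of the three ties has $A>d_x+\alpha_1$, $b\ge\beta_2$ and $c\ge d_z$. It follows that
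$$x^{d_x+\alpha_1}\ \text{ and }\ y^{\beta_2}z^{d_z}\ \text{ are shortest.} \tag{4.3}$$
In the same way we find a long MDD in which $y$ is tight, with tie $(-a,B,-c)$, such that $B>d_y+\beta_2$, $a\ge\alpha_1$ and $c\ge d_z$. It contains $x^az^c$, so $a<\alpha_2$ by (4.1). Hence
$$y^{d_y+\beta_2}\ \text{ and }\ x^{\alpha_1}z^{d_z}\ \text{ are shortest, and }\ \alpha_1<\alpha_2. \tag{4.4}$$

Modulo $L$ we have
$$m+(0,-\beta_2,\gamma_2)\equiv(d_x+\alpha_1,0,0),\qquad m'+(-\alpha_1,0,\gamma_1)\equiv(0,d_y+\beta_2,0).$$
In both congruences the left side has the smaller coordinate sum. This follows from Lemma 4.5 and the identity $\gamma_1+\gamma_2=d_z=\alpha_1+\beta_2$. By (4.3) and (4.4), neither left side is non-negative. Therefore $m_y<\beta_2$ and $m'_x<\alpha_1$.

By (4.2) the vector $w=(\alpha_1,0,-\gamma_2)-m+m'$ lies in $L$. Our bounds on $m$ and $m'$ give
$$0<w_x<2\alpha_1,\qquad |w_y|<\beta_2,\qquad -d_z<w_z<0 .$$
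The monomial given by the negative part of $w$ divides $y^{\beta_2}z^{d_z}$, so it is shortest. Hence the coordinate sum of $w$ is $\ge0$. The monomial given by the positive part of $w+p_z$ divides $x^{\alpha_1}z^{d_z}$, so it is shortest as well. Hence the coordinate sum of $w$ is $\le0$. Thus $w$ is a tie. Since $2\alpha_1<d_x$ by (4.4), this contradicts (T2). □

*Proof of Theorem 1.2 (a):* By Lemma 4.3, every MDD either has at most one free variable or is long. We have seen that there are $O(\sqrt n)$ of the first kind. By Proposition 4.6 and Lemma 4.2, there are at most $(2\kappa+1)^2(2\sqrt{2n}+1)$ of the second kind. The lower bound is Proposition 4.1. □

## 5. Open problems

We have made no effort to optimize the constants in Theorem 1.2.

**Problem 5.1.** *Do $\mu_3(N)/\sqrt N$ and $\log\mu_4(N)/\sqrt N$ converge, and if so, to which limits?*

For three loops, the coherent MDDs already attain the right order of magnitude. For more loops we only used the crude polynomial bound of Section 2.

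**Problem 5.2.** *For $r\ge4$, find the order of growth of the largest number of coherent MDDs.*

The networks in Theorem 2.2 have pairs of opposite steps, so they are far from typical.

**Problem 5.3.** *How many MDDs does $C_n(a_1,\ldots,a_r)$ have when the steps are chosen at random?*
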